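\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}

\title{The critical growth in the Ehrenpreis-Malgrange approximation theorem for systems of infinite order in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the approximation theorem of Ehrenpreis, Malgrange and Palamodov extends to differential equations of infinite order in two complex variables. If the symbols satisfy $\log^+|f(z)|=O(\log^2|z|)$, then exponential polynomial solutions of any system are dense among its holomorphic solutions on any convex domain. This becomes false when $\log^2|z|$ is multiplied by any function tending to infinity. We also solve the localization problem for radial doubling weights in every dimension $n\geq 2$: the polynomial ring is the only algebra $A_p(\C^n)$ all of whose closed ideals are localizable.
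\end{abstract}

\section{Introduction}

The solutions of a linear differential equation with constant coefficients are governed by the zeros of its symbol. For systems in several variables this was established by L. Ehrenpreis, B. Malgrange and V. P. Palamodov. We recall the part of their theory that concerns approximation. Let $\mathbf{E}$ be the space of exponential polynomials.

\begin{thm}[\cite{Eh}, \cite{Ho}, \cite{P}]\label{EM}
Let $\Omega\subset\C^n$ be open and convex, and let $\PP$ be an $l\times m$ matrix of polynomials. Then the solutions of $\PP(\partial)\mathbf{u}=0$ in $\mathbf{E}^{m\times1}$ are dense among the solutions in $\OO(\Omega)^{m\times1}$.
\end{thm}

The statement makes sense for many more symbols. Put $M(r,f)=\max_{|z|\leq r}|f(z)|$. If $f=\sum a_\alpha z^\alpha$ is entire and $\log^+M(r,f)=o(r)$, then the differential operator of infinite order $f(\partial)=\sum a_\alpha\partial^\alpha$ acts on the holomorphic functions on every open set. Any $f$ of exponential type acts in the same way on $\OO(\C^n)$. Whether exponential polynomial solutions remain dense is the problem of spectral synthesis. For general symbols the answer is negative when $n\geq2$: D. I. Gurevich \cite{Gr} found a system with non-zero entire solutions but no exponential solution (see also \cite[Remark 2.5]{Kim}).

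This leaves the question of where the theorem stops being true as the symbols are allowed to grow, and indeed whether any growth bound that admits transcendental symbols is enough. We answer it in two variables. Put
\begin{equation}
\RR=\{f\in\OO(\C^2)\mid\log^+M(r,f)=O(\log^2r)\}.
\end{equation}
Equivalently, $f\in\RR$ if $|a_\alpha|\leq Cq^{|\alpha|^2}$ for some $0<q<1$. Our main result is as follows.

\begin{thm}\label{main}\hfill
\begin{enumerate}
\item For any open convex set $\Omega\subset\C^2$ and any $l\times m$ matrix $\PP$ with entries in $\RR$, the space $\Ker(\PP(\partial):\mathbf{E}^{m\times1}\to\mathbf{E}^{l\times1})$ is dense in $\Ker(\PP(\partial):\OO(\Omega)^{m\times1}\to\OO(\Omega)^{l\times1})$.
\item Let $\omega(r)\to\infty$ as $r\to\infty$. There are $f_1,f_2,f_3\in\OO(\C^2)$ without common zeros such that $\log M(r,f_j)\leq\omega(r)\log^2r$ for large $r$, and such that the system $f_1(\partial)u=f_2(\partial)u=f_3(\partial)u=0$ has a non-zero entire solution.
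\end{enumerate}
\end{thm}

The system in (2) has no non-zero exponential polynomial solution, so the growth condition in (1) is sharp on every domain. Part (2) passes to all $n\geq2$ by adding dummy variables. Part (1) is proved only for $n=2$, and we do not determine the critical growth for $n\geq3$.

By duality, Theorem \ref{main} is a statement about closed ideals and submodules in spaces of entire functions. One can ask the same question inside the algebra of symbols itself. By a \emph{radial weight} we mean a continuous plurisubharmonic function $p\geq0$ on $\C^n$ which depends only on $|z|$ and satisfies $\log|z|=O(p(z))$ and $p(2z)=O(p(z))$ at infinity. Let $A_p(\C^n)$ be the inductive limit, as $N\to\infty$, of the Banach spaces of entire functions with $\sup|f|e^{-Np}<\infty$. An ideal $I$ is \emph{localizable} if it contains every $f\in A_p(\C^n)$ whose germ at each point $a$ lies in $I\OO_a$. The localization problem asks for which $p$ all closed ideals have this property.

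\begin{thm}\label{radial}
Let $n\geq2$ and let $p$ be a radial weight with $p(z)/\log|z|\to\infty$. There are entire functions $f,g$ without common zeros, with $\log^+|f|+\log^+|g|=o(p)$, which lie in a proper closed ideal of $A_p(\C^n)$.
\end{thm}

For $n=1$ all closed ideals are localizable (\cite{KT}; see also \cite{Kr}). If $p(z)/\log|z|$ does not tend to infinity, it is bounded by convexity, and $A_p(\C^n)=\C[z]$, where every ideal is localizable. Hence \emph{all closed ideals of $A_p(\C^n)$ are localizable if and only if $n=1$ or $A_p(\C^n)=\C[z]$.}

We briefly recall the earlier positive results. L. Schwartz \cite{S} proved spectral synthesis in one variable. A single equation in several variables was treated by Malgrange \cite{Mal} and, on convex domains, by A. Martineau \cite{Mar}. For overdetermined systems the known theorems assume either lower bounds on the symbols, such as the slowly decreasing condition of C. A. Berenstein and B. A. Taylor \cite{BT}, or a special algebraic form, as in \cite{BY} and \cite{MH}. These hypotheses make division with bounds possible. In Theorem \ref{main} (1) there is only an upper bound, and division with bounds fails, as one sees from two functions of $z_1$ whose zeros are distinct but extremely close. Nor does the growth control the number of common zeros, by the example of M. Cornalba and B. Shiffman \cite{CS}. We prove an approximate division instead.

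The paper is arranged as follows. Section \ref{sec:ideals} gives a criterion for a closed ideal to be proper and proves Theorem \ref{radial}. It is not needed for Theorem \ref{main} (1). Section \ref{sec:ring} studies the ring $\RR$. Section \ref{sec:pot} contains the potential theoretic estimate in which the exponent $2$ is used. In Section \ref{sec:div} we combine it with the extension of residue forms to obtain the approximate division. The two parts of Theorem \ref{main} are proved in Sections \ref{sec:approx} and \ref{sec:opt}.

Several ideas are borrowed. The ideals of Section \ref{sec:ideals} imitate those defined by a singular inner factor in the disc. Flatness over a ring of symbols, used in Section \ref{sec:ring}, also serves to pass from ideals to submodules in \cite{MH}. The logarithmic energy inequality is J. Moser's \cite{Mo}. Approximation by means of an increasing sequence of weights goes back to Taylor \cite{T}, and the enlargement of an ideal by derivatives resembles J. J. Kohn's procedure for subelliptic multipliers \cite{Ko}.

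\section{Closed ideals without zeros}\label{sec:ideals}

Both of our counterexamples rest on the following lemma.

\begin{lem}\label{criterion}
Let $G\subset\C$ be the complement of an infinite, locally finite union of disjoint closed Jordan domains. Let $\Phi$ be a holomorphic map from a neighbourhood of $\overline{G}$ to $\C^2$, and let $E$ be a non-constant entire function of one variable. Assume that $|E|e^{Np\circ\Phi}$ is bounded on $\partial G$ for every $N$. Then
\[
J=\{\phi\in A_p(\C^2)\mid E\cdot((\psi\phi)\circ\Phi)\text{ is bounded on $G$ for all }\psi\in A_p(\C^2)\}
\]
is a proper closed ideal. Moreover, let $C_k\subset G$ be circles centred at $0$ with radii tending to infinity. If $\phi\in A_p(\C^2)$ and $|E\cdot(\phi\circ\Phi)|e^{Np\circ\Phi}$ is bounded on $\bigcup_kC_k$ for every $N$, then $\phi\in J$.
\end{lem}

\begin{proof}
The seminorm $\|\phi\|=\sup_{\partial G}|E\cdot(\phi\circ\Phi)|$ is continuous on $A_p(\C^2)$. By the extended maximum principle \cite[Theorem 3.6.9]{Ra}, $E\cdot(\phi\circ\Phi)$ is bounded on $G$ if and only if $|E(\zeta)\phi(\Phi(\zeta))|\leq\|\phi\|$ for all $\zeta\in G$. This is a closed condition, so the ideal $J$ is closed. If $1\in J$, then $E$ is bounded on $G$, hence on $\C$, which is impossible. The last assertion follows from the maximum principle on the part of $G$ inside $C_k$.
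\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Restriction to $\C^2\times\{0\}$ is a continuous homomorphism, so we may assume $n=2$.

\medskip\noindent
\underline{Step 1.} Discretization of the weight.

Write $p(z)=\varphi(\log|z|)$. Then $\varphi$ is convex and its right derivative $\varphi'$ tends to infinity. Choose $s_0$ and an integer $\Lambda\geq2$ with $0<\varphi(s+1)\leq\Lambda\varphi(s)$ for $s\geq s_0$. Put $b=\Lambda^4$ and $\sigma_k=\inf\{s\geq s_0\mid\varphi'(s)\geq b^k\}$ for $k\geq1$. Comparing derivatives, we get $\sum_kb^k(s-\sigma_k)^+\asymp\varphi(s)$ for large $s$.

Since $b^k\leq\varphi(\sigma_k+1)\leq C\Lambda^{\sigma_k}$, we have $\sigma_k\geq4k-C$. Thus $s_k=\min_{i\geq0}(\sigma_{k+i}-3i)$ is well defined for $k\geq 1$, with $s_k\leq\sigma_k$ and $s_{k+1}\geq s_k+3$. For a non-negative sequence $a=(a_k)$ put
\[
S_a(s)=\sum_{k\geq1}a_k(s-s_k)^+.
\]
Then $S_{(b^k)}\asymp\varphi$. The lower bound is clear, and
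\[
S_{(b^k)}(s)\leq\sum_{i\geq0}b^{-i}\sum_kb^{k+i}(s+3i-\sigma_{k+i})^+\leq C\sum_{i\geq0}b^{-i}\Lambda^{3i}\varphi(s).
\]
As $s=o(\varphi(s))$, it follows that
\begin{equation}\label{compare}
S_a/\varphi\to0\ \text{ if }a_k/b^k\to0,\qquad S_a/\varphi\to\infty\ \text{ if }a_k/b^k\to\infty.
\end{equation}

\noindent
\underline{Step 2.} Construction of $f$.

Put $r_k=e^{s_k}$, $n_k=\lceil b^k/k\rceil$, $d_k=k^4$ and $e_k=k^4-k^3$. Products of sequences are taken termwise. Define
\begin{gather*}
B_k(\zeta)=1-(\zeta/r_k)^{n_k},\qquad\varepsilon_k=\min\{1/10,\ \exp(-S_{dn}(s_k)/d_k)\},\\
F=\prod_kB_k,\qquad D=\prod_kB_k^{d_k},\qquad E=\prod_kB_k^{e_k},\qquad\theta=\sum_kr_k\varepsilon_k\frac{1-B_k}{B_k}.
\end{gather*}
Call $\zeta$ \emph{good} if $|\log|\zeta|-s_j|\geq1$ for all $j$. For each $j$ satisfying this inequality, $\log|B_j(\zeta)|=n_j(\log|\zeta|-s_j)^++O(e^{-n_j})$. If $|B_k(\zeta)|\leq\varepsilon_k$, then $|\log|\zeta|-s_k|\leq\varepsilon_k$. For large $k$ we have $\varepsilon_k\leq e^{-n_{k-1}}$, so $\varepsilon_k\sum_{j<k}d_jn_j$ is bounded. Therefore, whenever $0\leq a_j\leq d_j$,
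\begin{equation}\label{products}
\sum_ja_j\log|B_j(\zeta)|=
\begin{cases}
S_{an}(\log|\zeta|)+O(1)&(\zeta\text{ good}),\\
a_k\log|B_k(\zeta)|+S_{an}(s_k)+O(1)&(|B_k(\zeta)|\leq\varepsilon_k).
\end{cases}
\end{equation}
The $j$-th term of $\theta$ has modulus at most $r_j/5$ if $|\zeta|\geq er_j$, and at most $|\zeta|^2/(5r_j)$ if $|\zeta|\leq r_j/e$. These bounds add up to at most $|\zeta|/5$. Hence
\begin{equation}\label{theta}
|\theta(\zeta)|\leq\frac{|\zeta|}5\quad(\zeta\text{ good}),\qquad\frac12\leq\frac{|\theta B_k|}{r_k\varepsilon_k}\leq2\quad(|B_k|\leq\varepsilon_k).
\end{equation}
The function $f(z)=F(z_1)(z_2-\theta(z_1))$ is entire. The zeros of $F$ are simple and are exactly the poles of $\theta$, so the zero set of $f$ is the graph of $\theta$ over $\{F\neq0\}$.

\medskip\noindent
\underline{Step 3.} Construction of $g$.

Let $\Theta_k(z)$ be the sum of the principal parts in $z_1$ of $1/(D(z_1)f(z))$ at the zeros of $B_k$. Fix $z_2$ and put $\delta=\varepsilon_k\min\{1,r_k/(4|z_2|)\}$. By (\ref{theta}), $|\theta|\geq2|z_2|$ where $|B_k|\leq\delta$, so $f(\cdot,z_2)$ has no zero there. For $|\log|z_1|-s_k|\geq1$ we thus have
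\[
\Theta_k(z)=\frac1{2\pi\sqrt{-1}}\int_{|B_k(\zeta)|=\delta}\frac{d\zeta}{D(\zeta)f(\zeta,z_2)(z_1-\zeta)}.
\]
The contour has length $O(r_k\delta)$. On it $|z_1-\zeta|\geq r_k/2$, while (\ref{products}) and (\ref{theta}) give $|f|\geq cr_k\varepsilon_k$ and $|D|\geq c(\delta/\varepsilon_k)^{d_k}$. Consequently
\[
|\Theta_k(z)|\leq Cr_k^{-1}\max\{1,4|z_2|/r_k\}^{d_k}\leq Cr_k^{-1}\exp S_d(\log|4z_2|).
\]
The series $\sum\Theta_k$ therefore converges, and
\[
g(z)=f(z)\Bigl(\frac1{D(z_1)f(z)}-\sum_k\Theta_k(z)\Bigr)
\]
is entire. It equals $1/D(z_1)$ on $\{f=0\}$, so $f$ and $g$ have no common zero. Every interval $[r,e^2r]$ contains a good number. Estimating for good $z_1$ and using the maximum principle, we bound $\log M(r,f)$ and $\log M(r,g)$ by $S_{n+d}(\log r+2)+O(\log r)$. This is $o(p)$ by (\ref{compare}).

\medskip\noindent
\underline{Step 4.} The closed ideal.

We apply Lemma \ref{criterion} to $E$, to $\Phi(\zeta)=(\zeta,\theta(\zeta))$ and to $G=\{|B_k|>\varepsilon_k\text{ for all }k\}$. On $\{|B_k|=\varepsilon_k\}$ we have $|\Phi|\leq3r_k$ and, for large $k$,
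\begin{align*}
\log|E|&=-\sum_{j<k}\Bigl(\frac1j-\frac1k\Bigr)d_jn_j(s_k-s_j)+O(1)\\
&\leq-\tfrac12S_{(jb^j)}(s_k)+O(1).
\end{align*}
By (\ref{compare}) the hypothesis of the lemma holds. Clearly $f\in J$. On the circle $|\zeta|=er_k$ we have $|\Phi|\leq3r_k$ and
\[
\log|E\cdot(g\circ\Phi)|=\log|E/D|=-S_{(j^3n_j)}(s_k+1)+O(1).
\]
So $g\in J$ as well, again by (\ref{compare}).
\end{proof}

\section{The ring $\RR$}\label{sec:ring}

From now on $n=2$. Two non-zero entire functions are called \emph{coprime} if their common zeros form a discrete set. A non-zero entire function is \emph{reduced} if its divisor has no multiple component. We write $\mm_a\subset\C[z]$ for the ideal of a point $a$.

For an effective divisor $X$ let $\nu(r)$ be its area in $\{|z|\leq r\}$ divided by $\pi r^2$. This is a non-decreasing function. We use Jensen's formula and P. Lelong's canonical functions in the following form.

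\begin{thm}[{\cite[Chapter 3]{LG}}]\label{Lelong}
If $X$ is the divisor of an entire function $f$, then $\int_1^r\nu(t)t^{-1}dt\leq\log M(r,f)+O(1)$. Conversely, if $\int_1^\infty\nu(t)t^{-2}dt<\infty$, then $X$ is the divisor of an entire function $f$ such that
\[
\log M(r,f)\leq C\Bigl(1+\int_1^r\frac{\nu(t)}t\,dt+r\int_r^\infty\frac{\nu(t)}{t^2}\,dt\Bigr)\qquad(r\geq1).
\]
\end{thm}

In particular, $X$ is the divisor of an element of $\RR$ if and only if $\nu(r)=O(\log r)$. This property passes to smaller divisors.

Let $\Omega$ be open and convex. After a translation we assume $0\in\Omega$. Let $\Exp(\Omega)$ be the space of entire functions $h$ with $|h(z)|\leq C\max_{x\in L}|e^{x\cdot z}|$ for some compact $L\subset\Omega$, with the inductive limit topology. We also put
\begin{equation}
\rho(z)=(1+|z|^2)^{1/4},\qquad\BB=A_\rho(\C^2).
\end{equation}
Then $\RR\subset\BB$, and multiplication $\BB\times\Exp(\Omega)\to\Exp(\Omega)$ is separately continuous.

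\begin{lem}\label{quotient}
Let $\mathcal{A}$ be one of $\RR$, $\BB$ and $\Exp(\Omega)$, and let $h\in\mathcal{A}$.
\begin{enumerate}
\item If $0\neq d\in\RR$ and $h/d$ is entire, then $h/d\in\mathcal{A}$.
\item For every $a\in\C^2$ one has $h=h(a)+\sum_j(z_j-a_j)h_j$ with $h_j\in\mathcal{A}$.
\end{enumerate}
\end{lem}

\begin{proof}
The mean of $\log|d|$ over $\{|z|\leq r\}$ is bounded below for $r\geq1$, so the mean of $|\log|d||$ is $O(\log^2r)$. For $0<\varepsilon\leq1$ and $|z|\geq2$, the submean value inequality gives
\[
\log|(h/d)(z)|\leq\max_{|w-z|\leq\varepsilon|z|}\log|h(w)|+C_\varepsilon\log^2|z|.
\]
This proves (1). For (2) take $h_j(z)=\int_0^1(\partial_jh)(a+t(z-a))\,dt$.
\end{proof}

\begin{lem}\label{Nakayama}
Let $\mathcal{A}\supset\C[z]$ be an algebra of entire functions with property (2) of Lemma \ref{quotient}, and let $f,g\in\mathcal{A}$ be coprime. For every $a\in\C^2$ there are $N$ and $\chi\in\mathcal{A}$ with $\chi(a)=1$ and $\chi\mm_a^N\subset f\mathcal{A}+g\mathcal{A}$.
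\end{lem}

\begin{proof}
By the local Nullstellensatz, $\mm_a^N\subset f\OO_a+g\OO_a$ for some $N$. Replacing the coefficients by Taylor polynomials, we get $\mm_a^N\subset f\mathcal{A}+g\mathcal{A}+\mm_a^{N+1}\mathcal{A}$. Now apply Nakayama's lemma to the image of $\mm_a^N\mathcal{A}$ in $\mathcal{A}/(f,g)$.
\end{proof}

The next proposition says that a division which is possible at one point is possible globally, up to a factor that does not vanish at that point.

\begin{prop}\label{local}
Let $\PP$ be an $l\times m$ matrix over $\RR$, and suppose that the germ of $h\in\Exp(\Omega)^{1\times m}$ at $a$ lies in $\OO_a^{1\times l}\PP$. Then $\chi h\in\Exp(\Omega)^{1\times l}\PP$ for some $\chi\in\RR$ with $\chi(a)\neq0$.
\end{prop}

\begin{proof}
Let $S$ and $\mathcal{M}$ be the localizations of $\RR$ and $\Exp(\Omega)$ at the maximal ideal $\mm_a\RR$. Both lie in $\OO_a$.

By Theorem \ref{Lelong} and Lemma \ref{quotient}, every non-zero element of $S$ is a unit times a finite product of reduced functions $d\in\RR$ whose zero sets are irreducible curves through $a$. Thus a prime ideal of $S$ is generated by the functions $d$ of this kind which it contains. If it contains two of them with different zero sets, it equals $\mm_aS$ by Lemma \ref{Nakayama}. So every prime ideal is $0$, $dS$ or $\mm_aS$, and $S$ is Noetherian by Cohen's theorem.

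We claim that $Q=\OO_a/\mathcal{M}$ is flat over $S$. It suffices to show $\Tor_1^S(Q,S/\mathfrak{p})=0$ for every non-zero prime $\mathfrak{p}$. For $\mathfrak{p}=dS$ this means $\mathcal{M}\cap d\OO_a=d\mathcal{M}$. An entire function whose germ lies in $d\OO_a$ vanishes on the whole irreducible curve $\{d=0\}$, so Lemma \ref{quotient} (1) applies. For $\mathfrak{p}=\mm_aS$, the sequence $z_1-a_1,z_2-a_2$ is regular both in $S$ and in $\OO_a$, whence $\Tor_1^S(\OO_a,S/\mathfrak{p})=0$. Moreover $\mathcal{M}/\mathfrak{p}\mathcal{M}\to\OO_a/\mathfrak{p}\OO_a$ is injective by Lemma \ref{quotient} (2). This proves the claim.

Tensoring $0\to\mathcal{M}\to\OO_a\to Q\to0$ with $S^{1\times m}/S^{1\times l}\PP$, we obtain $\mathcal{M}^{1\times m}\cap\OO_a^{1\times l}\PP=\mathcal{M}^{1\times l}\PP$.
\end{proof}

\section{Potential theory on zero curves}\label{sec:pot}

In this section $f,g\in\RR$ are coprime and $f$ is non-constant and reduced. Let $Y$ be the normalization of $\{f=0\}$. We regard $z$ as a proper map $Y\to\C^2$, and we put
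\begin{equation}
\ell=\log|g|,\qquad V=\{y\in Y\mid\ell+\rho<0\}.
\end{equation}
Both $\ell$ and $\rho$ are subharmonic on $Y$. The set $V$ is where $g$ is too small to divide by, and it may have unbounded components. We shall show that $\ell+\rho$ can nevertheless be raised almost to $0$ on any compact part of $V$. We begin with two estimates of Dirichlet integrals, which are conformally invariant.

\begin{lem}\label{upper}
There is a constant $C_0$, depending only on $f$, with the following property. If $H$ is large and $w$ is positive and superharmonic on $\{y\in Y\mid\log|z|<H^{1/3}\}$, then
\[
\int_{|z|\leq H^4}|\nabla\log w|^2\leq\frac{C_0}{\log H}.
\]
\end{lem}

\begin{proof}
Let $\chi$ be equal to $1$ for $\log|z|\leq4\log H$, equal to $0$ for $\log|z|\geq H^{1/4}$, and affine in $\log\log|z|$ in between. Its slope is $O(1/\log H)$. Since $\nu(r)=O(\log r)$, the Dirichlet integral of $\log\log|z|$ over $\{e^j\leq|z|\leq e^{j+1}\}$ is $O(1/j)$. Summing over $j\leq H^{1/4}$, we get $\int_Y|\nabla\chi|^2=O(1/\log H)$. We conclude by Moser's inequality
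\[
\int\chi^2|\nabla\log w|^2\leq4\int|\nabla\chi|^2,
\]
which follows by testing $\Delta w\leq0$ against $\chi^2/w$, after truncating $w$ from above.
\end{proof}

\begin{lem}\label{lower}
Let $H\geq2$ and let $\Psi\geq0$ be a locally Lipschitz function on $Y$ which vanishes for $|z|\geq H^4$. Suppose that $\Psi=1$ on a compact subset $\Gamma$ of a component of $Y$, and that the image of $\Gamma$ under one of the four real coordinates has measure at least $1/H$. Then
\[
\int_Y|\nabla\Psi|^2\geq\frac{2\pi}{\log(16H^5)}.
\]
\end{lem}

\begin{proof}
We may assume that the coordinate is the real or imaginary part of $z_1$, and we work on the component containing $\Gamma$. There $z_1$ is an open map. Put $\Psi_*(t)=\max\{\Psi(y)\mid z_1(y)=t\}$, with value $0$ if the fibre is empty. This function is continuous and has compact support in the disc $\{|t|<2H^4\}$. Away from finitely many critical values it is locally the maximum of finitely many branches of $\Psi$. Hence $\Psi_*\in W^{1,2}$ and $\int|\nabla\Psi_*|^2\leq\int_Y|\nabla\Psi|^2$.

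The logarithmic capacity of $z_1(\Gamma)$ is at least $1/(4H)$ by \cite[Theorems 5.3.1 and 5.3.2]{Ra}. The Green function of the disc is at most $\log(4H^4/|t-t'|)$. So the equilibrium measure $\mu$ of $z_1(\Gamma)$ has Green energy at most $\log(16H^5)$. By the Cauchy-Schwarz inequality,
\[
1\leq\Bigl(\int\Psi_*\,d\mu\Bigr)^2\leq\frac{\log(16H^5)}{2\pi}\int|\nabla\Psi_*|^2.\qedhere
\]
\end{proof}

The two bounds are of the same order in $H$. This is where the exponent $2$ in the definition of $\RR$ matters.

\begin{prop}\label{key}
Let $u$ be harmonic on $V$ with $0\leq u\leq-\ell-\rho$. Then $u=0$.
\end{prop}

\begin{proof}
Extend $u$ by $0$ outside $V$. The extension is subharmonic. It is also locally Lipschitz, by the gradient estimate for positive harmonic functions, because $\ell+\rho$ is smooth near $\partial V$ and vanishes on it.

Suppose $u\neq0$. Multiplying $u$ by a constant, we arrange that $\sup_Vu/(-\ell)=1$. Fix a large number $A$ and put $\eta=e^{-A}/4$. The open set
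\[
O=\{y\in V\mid u+(1-\eta)\ell>0\}
\]
is not empty. The subharmonic function $u+(1-\eta)\ell$ is negative on $\partial V$, so by the maximum principle $|z|$ is unbounded on each component of $O$.

Hence $O$ contains compact arcs, arbitrarily far from the origin, along which some real coordinate varies by at least $1$. On such an arc $\rho<-\ell<\infty$. Since $\sum_{j\geq2}2^{-j}<1$, there is a power $H$ of $2$ such that the part $\Gamma$ of the arc where $H\leq-\ell\leq2H$ has an image of measure at least $1/H$ under that coordinate. We can make $H$ as large as we wish by taking the arc far away.

On $\{\log|z|<H^{1/3}\}$ we have $\ell\leq CH^{2/3}<\eta H$ for large $H$, because $g\in\RR$. Since $u\leq-\ell$ on $V$, the functions
\[
w_1=\eta H-\ell,\qquad w_2=\eta H-\ell-u
\]
are positive and superharmonic there. Put
\[
\Psi=\min\Bigl\{1,\ \frac1A\log\frac{w_1}{w_2},\ \frac1A\log^+\frac{H^2}{w_1}\Bigr\}.
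\]
This function vanishes near the zeros of $g$ and is locally Lipschitz. Where $\Psi>0$ we have $u>0$ and $w_1<H^2$, so $\rho<-\ell<H^2$ and $|z|<H^4$. We extend $\Psi$ by $0$ to all of $Y$. On $\Gamma$ we have $H\leq w_1\leq3H$ and $w_2\leq3\eta H$, so $\Psi=1$ there once $H\geq3e^A$. Lemmas \ref{lower} and \ref{upper} now give
\[
\frac{2\pi}{\log(16H^5)}\leq\int_Y|\nabla\Psi|^2\leq\frac{4C_0}{A^2\log H}.
\]
As $C_0$ does not depend on $A$, this is a contradiction when $A$ is large.
\end{proof}

\begin{cor}\label{weights}
For every $r$ there is a subharmonic function $v$ on $Y$ such that $v\leq(\ell+\rho)^+$ everywhere, $v\geq-1$ for $|z|\leq r$, and $v=\ell+\rho$ outside a compact set.
\end{cor}

\begin{proof}
Exhaust $V$ by an increasing sequence of smoothly bounded open sets $V_j\Subset V$ whose boundaries avoid the zeros of $g$. Let $v_j$ be the Poisson modification of $\ell+\rho$ on $V_j$. Off $V$ we have $v_j=\ell+\rho\geq0$. On $V$ the $v_j$ increase to a harmonic function lying between $\ell+\rho$ and $0$, which is $0$ by Proposition \ref{key}. The open sets $\{v_j>-1\}$ therefore increase to $Y$, and we take $v=v_j$ with $j$ large.
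\end{proof}

\section{Residue forms and approximate division}\label{sec:div}

Let $f$ be a reduced entire function and put $X^*=\{f=0,\ df\neq0\}$. For $\phi\in\OO(\C^2)$ we have the Poincar\'e residue
\[
\Res\phi=\frac{\phi\,dz_1}{\partial_2f}=-\frac{\phi\,dz_2}{\partial_1f},
\]
a holomorphic $1$-form on $X^*$. For a $(1,0)$-form $\alpha$ we write $|\alpha|^2=\sqrt{-1}\,\alpha\wedge\bar\alpha$. We need the following form of the Ohsawa-Takegoshi theorem.

\begin{thm}[{\cite{OT}, \cite[Theorem 4.1]{De2}}]\label{OT}
Let $\tau$ be a smooth plurisubharmonic function on $\C^2$ such that $|f|^2e^{-\tau}$ is bounded, and let $N\geq1$. Every holomorphic $1$-form $\alpha$ on $X^*$ with $\int_{X^*}|\alpha|^2e^{-N\tau}<\infty$ equals $\Res\phi$ for an entire function $\phi$ with
\[
\int_{\C^2}|\phi|^2e^{-(N+1)\tau}\leq C\int_{X^*}|\alpha|^2e^{-N\tau},
\]
where $C$ does not depend on $\alpha$.
\end{thm}

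In the notation of \cite{De2}, one takes the trivial line bundles $E$ and $L$ with weights $\tau$ and $(N+1)\tau$, and a small multiple of $f$ as the section of $E$. Singular curves are allowed, and no lower bound on $df$ is required.

\begin{prop}\label{derivative}
Let $K$ be a closed ideal of $\BB$ without common zeros. If $f,g\in K\cap\RR$ are coprime and $f$ is reduced, then $\partial_1f,\partial_2f\in K$.
\end{prop}

\begin{proof}
We may assume that $f$ is not constant. By symmetry it suffices to treat $\partial_2f$, whose residue is $dz_1$.

For $r\geq1$ choose a smooth function $\chi_r$ which is $1$ for $|z|\leq r$ and $0$ for $|z|\geq r+1$, with gradient bounded uniformly in $r$. Let $v$ be given by Corollary \ref{weights} for the radius $r+1$. The Levi form of $\rho$ is at least $\rho^{-3}/16$ times the Euclidean one. H\"ormander's $L^2$ theorem for $(1,1)$-forms on the open Riemann surface $X^*$ (see \cite{De1}) gives a $(1,0)$-form $\beta_r$ with $\bar\partial\beta_r=\bar\partial\chi_r\wedge dz_1$ and
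\[
\int_{X^*}|\beta_r|^2e^{-2v-\rho}\leq C\int_{X^*\cap\{r\leq|z|\leq r+1\}}\rho^3e^{-2v-\rho}\,d\mathrm{Area}.
\]
The right hand side tends to $0$ as $r\to\infty$, since $v\geq-1$ on the domain of integration and the area grows polynomially. Also $v\leq(\ell+\rho)^+\leq2\rho+C$ uniformly in $r$. Hence $\int|\beta_r|^2e^{-5\rho}\to0$, and the holomorphic forms $\alpha_r=\chi_r\,dz_1-\beta_r$ satisfy
\[
\int_{X^*}|\alpha_r-dz_1|^2e^{-5\rho}\to0.
\]
We apply Theorem \ref{OT} to $\alpha_r-dz_1$ with $\tau=\rho$ and add $\partial_2f$ to the extension. By the mean value inequality, this gives $\phi_r\in\BB$ with $\Res\phi_r=\alpha_r$ and $\phi_r\to\partial_2f$ in $\BB$. It remains to show that $\phi_r\in K$.

Outside a compact set $L\subset Y$ we have $v=\log|g|+\rho$, so
\[
\int_{X^*\setminus L}|\alpha_r/g|^2e^{-3\rho}<\infty.
\]
The function $g$ has finitely many zeros on $L$. So there is a finite product $\mathfrak{a}$ of ideals $\mm_a$ such that $P/g$ is holomorphic near $L$ for all $P\in\mathfrak{a}$. For such a polynomial $P$, the meromorphic form $P\alpha_r/g$ is square integrable against $e^{-5\rho}$. It is therefore holomorphic on $X^*$, and it equals $\Res\psi$ for some $\psi\in\BB$. Then $P\phi_r-g\psi$ vanishes on $\{f=0\}$ and belongs to $f\BB$ by Lemma \ref{quotient}. Thus $\mathfrak{a}\phi_r\subset K$.

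Since $K$ has no common zeros, $K+\mm_a\BB=\BB$ for all $a$. Hence $K+\mathfrak{a}\BB=\BB$, and $\phi_r\in K$.
\end{proof}

We can now prove the approximate division.

\begin{thm}\label{division}
A closed ideal $K$ of $\BB$ which has no common zeros and contains two coprime elements $f_0,g_0$ of $\RR$ is equal to $\BB$.
\end{thm}

\begin{proof}
We first show that $K\cap\RR$ is stable under differentiation. Let $f\in K\cap\RR$ be non-constant. Its zero set is non-empty and has countably many components. So $g=f_0+cg_0$ is coprime to $f$ for all but countably many $c\in\C$; fix such a $g$. By Sard's theorem applied to $f/g$, the function $f+tg$ is reduced for almost all $t\in\C$. Proposition \ref{derivative} gives $\partial_jf+t\,\partial_jg\in K$ for these $t$. Two values of $t$ yield $\partial_jf\in K$.

Hence $K$ contains all derivatives of $f_0$. Put $c_\alpha=\partial^\alpha f_0(0)$. As $f_0$ has order zero, for each $N\geq1$ there is a multi-index $\alpha$ which maximizes $|c_\alpha|N^{|\alpha|}|\alpha|!$. Then $|c_{\alpha+\beta}|\leq|c_\alpha|N^{-|\beta|}/|\beta|!$ for all $\beta$, and
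\[
\Bigl|\frac{\partial^\alpha f_0(z)}{c_\alpha}-1\Bigr|\leq\frac1N\sum_{j\geq1}\frac{(|z_1|+|z_2|)^j}{j!^2}\leq\frac{e^{3\rho(z)}}N.
\]
Letting $N\to\infty$, we get $1\in K$.
\end{proof}

\section{The approximation theorem for systems over $\RR$}\label{sec:approx}

By the Ehrenpreis-Martineau theorem \cite{Mar}, the Fourier-Borel transform $\mu\mapsto\langle\mu(x),e^{x\cdot z}\rangle$ is a topological isomorphism from $\OO'(\Omega)$ onto $\Exp(\Omega)$. It carries the functionals of the form $\mu\circ\PP(\partial)$ onto $\mathcal{N}=\Exp(\Omega)^{1\times l}\PP$. The first step below is the usual duality argument (cf. \cite[\S 7.6]{Ho}).

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $\mu$ be a continuous functional on $\OO(\Omega)^{m\times1}$ which annihilates the exponential polynomial solutions, and let $h\in\Exp(\Omega)^{1\times m}$ be its transform. By the Hahn-Banach theorem it suffices to prove $h\in\overline{\mathcal{N}}$. We show that the closed ideal
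\[
K=\{b\in\BB\mid bh\in\overline{\mathcal{N}}\}
\]
satisfies the hypotheses of Theorem \ref{division}.

\medskip\noindent
\underline{Step 1.} $K$ has no common zeros.

Let $a\in\C^2$ and $N\geq1$. Let $\lambda$ be a linear form on $\OO_a^{1\times m}$ which vanishes on $\OO_a^{1\times l}\PP+\mm_a^N\OO_a^{1\times m}$. If $\mathbf{e}_j$ denotes the standard basis, the functions $u_j(x)=\lambda(e^{x\cdot z}\mathbf{e}_j)$ form an exponential polynomial solution $\mathbf{u}$. Thus $\lambda(h)=\langle\mu,\mathbf{u}\rangle=0$. By Krull's intersection theorem, $h\in\OO_a^{1\times l}\PP$. Proposition \ref{local} now gives $\chi\in K$ with $\chi(a)\neq0$.

\medskip\noindent
\underline{Step 2.} $K$ contains two coprime elements of $\RR$.

If $\PP=0$, then $h=0$ by Step 1. Otherwise let $s\geq1$ be the generic rank of $\PP$. By Theorem \ref{Lelong}, the greatest common divisor of the $s\times s$ minors of $\PP$ is represented by some $d\in\RR$.

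Let $\Delta\neq0$ be such a minor, taken from the rows $\PP_i$ with $i\in I$. Cramer's rule gives $\Delta h=\sum_{i\in I}\Delta_i\PP_i$, where $\Delta_i\in\Exp(\Omega)$ is obtained from $\Delta$ by replacing the row $\PP_i$ with $h$. By Step 1, $\Delta_i$ is locally a combination of the $s\times s$ minors of $\PP$. So $\Delta_i/d$ is entire, and it lies in $\Exp(\Omega)$ by Lemma \ref{quotient}. Hence $\Delta/d\in K\cap\RR$.

The functions $\Delta/d$ vanish simultaneously on no curve. One of them and a generic linear combination of them are therefore coprime.

Theorem \ref{division} gives $1\in K$, that is, $h\in\overline{\mathcal{N}}$.
\end{proof}

\section{Optimality of the growth condition}\label{sec:opt}

We finally construct a curve whose area is slightly too large for the argument of Section \ref{sec:pot}, and we apply Lemma \ref{criterion} to it with $p(z)=|z|$.

\begin{proof}[Proof of Theorem \ref{main} (2)]
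\underline{Step 1.} The parameters.

Put $N_k=32k^2$ and $\kappa_k=N_1+\dots+N_k$. We choose integers $R_k\geq10$ inductively. Put $d_k=kR_k^3$, $e_k=(k-1)R_k^3$ and $a_1=1$. For $k\geq2$ define $a_k>0$ by
\begin{equation}\label{ak}
L_k:=\sum_{j<k}d_j\log\frac{a_k}{a_j}=\Bigl(1+\frac1{2k^2}\Bigr)d_k\log R_k.
\end{equation}
When the earlier data are fixed, $a_k$ grows faster than any power of $R_k$. So we can take $R_k$ so large that, for $k\geq2$,
\begin{equation}\label{choice}
\begin{gathered}
R_k\geq\max\{R_{k-1}^2,e^{k^3}\},\qquad a_k\geq2^kd_ka_{k-1},\\
\omega(r)\geq\kappa_{k+1}^2\quad\text{for all }r\geq R_k/4.
\end{gathered}
\end{equation}
Define $k(r)$ as the least $k$ with $4r<R_k$, and put $\kappa(r)=\kappa_{k(r)}$. Then $\kappa(r)\to\infty$, and for large $r$ we have $\kappa(r^2)\leq C\kappa(r)$ and $\kappa(r)^2\leq\omega(r)$.

\medskip\noindent
\underline{Step 2.} The curve.

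On $W=\C\setminus\{a_1,a_2,\dots\}$ put
\begin{gather*}
w_k=\frac{\zeta}{\zeta-a_k},\qquad v_k=\Bigl(\frac{w_k}{R_k}\Bigr)^{N_k},\\
T_k=\begin{cases}R_kw_k\,(\cosh v_k,\ \sin v_k)&(k\text{ odd}),\\R_kw_k\,(\sin v_k,\ \cosh v_k)&(k\text{ even}),\end{cases}\qquad\Phi=\sum_kT_k.
\end{gather*}
For $v=x+\sqrt{-1}y$ we have $|\cosh v|^2+|\sin v|^2\geq\sinh^2x+\sinh^2y+\cos^2y$, which is at least $\max\{\cosh^2x,\frac12\cosh^2y\}$. Hence
\[
\tfrac13e^{|v|/2}\leq|(\cosh v,\sin v)|\leq2e^{|v|}.
\]
Where $|w_j|\leq2$ we have $T_j=R_jw_j\mathbf{b}_j+O(1)$, where $\mathbf{b}_j=(1,0)$ for odd $j$ and $\mathbf{b}_j=(0,1)$ for even $j$.

Let $W_k=W\cap\{2a_{k-1}\leq|\zeta|\leq6a_k\}$. On $W_k$ we have $2/3\leq|w_j|\leq2$ for $j<k$, and $|w_j|\leq12\cdot2^{-j}/d_j$ for $j>k$. So the series converges, and on $W_k$
\[
\Phi=T_k+R_{k-1}w_{k-1}\mathbf{b}_{k-1}+o(R_{k-1})\qquad(k\to\infty).
\]
For large $k$ it follows that, on $W_k$,
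\begin{gather}
\tfrac14R_k|w_k|e^{|v_k|/2}\leq|\Phi|\leq3R_k|w_k|e^{|v_k|}\quad\text{where }|w_k|\geq2/3,\label{twosided}\\
|\Phi|\geq\tfrac14R_{k-1}e^{|v_k|/2}\quad\text{everywhere}.\label{proper}
\end{gather}
For (\ref{proper}) at points with $|w_k|<2/3$ we use that $\mathbf{b}_k$ and $\mathbf{b}_{k-1}$ are orthogonal. For each of the finitely many remaining $k$, (\ref{twosided}) holds in a punctured neighbourhood of $a_k$. Thus $\Phi:W\to\C^2$ is proper, and $X=\Phi(W)$ is an irreducible analytic curve.

\medskip\noindent
\underline{Step 3.} The area of the curve.

Let $r$ be large, $k=k(r)$ and $\Lambda=2\log(4r)$. By Step 2,
\[
\{|\Phi|\leq r\}\subset U=\{|\zeta|\leq2a_k,\ |v_j|\leq\Lambda\text{ for }j\leq k\}.
\]
Take a smooth function $\chi\geq0$ with compact support in $W$ which equals $1$ on $U$. We let it decrease to $0$ on the collars $\{\Lambda\leq|v_j|\leq3\Lambda\}$, $j\leq k$, as a fixed function of $|v_j|/\Lambda$, and on the collar $\{2a_k\leq|\zeta|\leq6a_k\}$ as a fixed function of $|\zeta|/a_k$. On each collar $\int\Delta\chi=0$. The integral of $|\Delta\chi|$ is $O(N_j)$ on the $j$-th collar and $O(1)$ on the outer one.

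By (\ref{twosided}), the subharmonic function $\psi=\log(r^2+|\Phi|^2)$ has oscillation $O(\Lambda)$ on each collar. Hence
\[
\int_U\Delta\psi\leq\int\psi\,\Delta\chi\leq C\kappa(r)\log r.
\]
On $\{|z|\leq r\}$ the Levi form of $\log(r^2+|z|^2)$ is at least $1/(4r^2)$ times the Euclidean one. So $X$ satisfies $\nu(r)\leq C\kappa(r)\log r$.

Let $\mathcal{A}$ be the algebra of entire functions $\phi$ with $\log^+M(r,\phi)=O(\kappa(r)\log^2r)$. By Theorem \ref{Lelong}, $X$ is the zero set of a reduced function $f_1\in\mathcal{A}$.

\medskip\noindent
\underline{Step 4.} The second symbol.

Define the entire functions $D=\prod_k(1-\zeta/a_k)^{d_k}$ and $E=\prod_k(1-\zeta/a_k)^{e_k}$. By (\ref{choice}), on $W_k$ the factors with index greater than $k$ contribute $O(1)$ to $\log|D|$ and to $\log|E|$. All the terms of
\[
\lambda_k(\zeta)=\sum_{j<k}d_j\log|1-\zeta/a_j|
\]
are non-negative on $W_k$. Since $\sum_{j<k}d_j\leq k^2R_k^{3/2}$, for large $k$ we have
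\begin{equation}\label{lambda}
|\lambda_k(\zeta)-L_k|\leq d_k\qquad(a_k/d_k\leq|\zeta|\leq6a_k).
\end{equation}

We claim that
\begin{equation}\label{Dbound}
1/|D|\leq C(1+|\Phi|)^2\quad\text{on }W.
\end{equation}
This is clear on bounded subsets of $W$, because $|\Phi|$ grows faster than any pole at each $a_k$. By (\ref{proper}) it is then enough to show $1/|D|\leq Ce^{|v_k|}$ on $W_k$ for large $k$. For $|\zeta|\leq a_k/d_k$ we have $1/|D|=O(1)$. Elsewhere on $W_k$ we use $(1-\zeta/a_k)^{-1}=1-w_k$, (\ref{ak}) and (\ref{lambda}) to get
\[
-\log|D|\leq d_k\Bigl(\frac{\log^+|v_k|}{32k^2}-\frac{\log R_k}{2k^2}+3\Bigr).
\]
If $|v_k|\leq d_k^2$, the right hand side is negative, since $d_k^2\leq R_k^8$ and $\log R_k\geq k^3$. If $|v_k|\geq d_k^2$, it is at most $d_k\log|v_k|\leq|v_k|$. This proves (\ref{Dbound}).

Over the regular part $X^*$ of $X$, the map $\Phi$ is a finite branched covering. Put $Q(z)=\prod_{\Phi(\zeta)=z}D(\zeta)^{-1}$, counting multiplicities. By (\ref{Dbound}), $Q$ is a zero-free holomorphic function of polynomial growth on $X^*$. Apply Theorem \ref{OT} to $Q\,dz_1$ with $N=1$ and $\tau=\log(1+|f_1|^2)+N'\log(1+|z|^2)$, where $N'$ is large. We obtain $f_2\in\mathcal{A}$ with $f_2=Q\,\partial_2f_1$ on $X^*$. As $z_1$ is not constant on $X$, the functions $f_1$ and $f_2$ are coprime. Using (\ref{Dbound}) for all factors of $Q$ but one, we also get
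\begin{equation}\label{f2}
|f_2\circ\Phi|\leq Ce^{|\Phi|}/|D|\quad\text{on }W.
\end{equation}

\noindent
\underline{Step 5.} The closed ideal.

The set $G=\{|w_k|<R_k\text{ for all }k\}$ is the complement of disjoint closed discs around the points $a_k$. Let $k$ be large. On the circle $\{|w_k|=R_k\}$ we have $|\Phi|\leq9R_k^2$. By (\ref{ak}) and (\ref{lambda}), on this circle
\begin{align*}
\log|E|&\leq\frac{k-2}{k-1}\lambda_k+\frac{k-1}kd_k\log\frac2{R_k}+O(1)\\
&\leq d_k\Bigl(-\frac{\log R_k}{2k^2}+O(1)\Bigr)\leq-R_k^3.
\end{align*}
So Lemma \ref{criterion} applies with $p(z)=|z|$ and gives a proper closed ideal $J$, which contains $f_1$. On the circle $|\zeta|=2a_k$ we have $|\Phi|\leq9R_k$ and $\log|E/D|\leq-\lambda_k/k+O(1)\leq-R_k^3$. By (\ref{f2}), $f_2\in J$.

\medskip\noindent
\underline{Step 6.} The third symbol and the solution.

Let $c=(c_1,c_2)$ be a common zero of $f_1$ and $f_2$. The algebra $\mathcal{A}$ has property (2) of Lemma \ref{quotient}, by the same proof. Lemma \ref{Nakayama} gives $N$ and $\chi\in\mathcal{A}$ with $\chi(c)=1$ and $(z_j-c_j)^N\chi\in J$ for $j=1,2$. Since $\max_j|\Phi_j-c_j|\geq1$ outside a compact subset of $\overline{G}$, the definition of $J$ shows that $\chi\in J$.

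The functions $\phi\in J$ with
\[
\sup_z|\phi(z)|\exp\bigl(-\kappa(|z|)^{3/2}\log^2(2+|z|)\bigr)<\infty
\]
form a Banach space which contains $J\cap\mathcal{A}$. We have just seen that evaluation at each of the countably many points $c$ is a non-zero functional on it. By Baire's theorem, some element $f_3$ of this space vanishes at none of them. Then $f_1,f_2,f_3\in J$ have no common zero, and they have the required growth because $\kappa^2\leq\omega$.

Take a continuous functional $T$ on $A_{|z|}(\C^2)$ with $T(1)=1$ and $T|_J=0$. The entire function $u(x)=T(e^{x\cdot z})$ satisfies $u(0)=1$ and $f_j(\partial)u(x)=T(f_je^{x\cdot z})=0$ for $j=1,2,3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} C. A. Berenstein and B. A. Taylor, Interpolation problems in $\C^n$ with applications to harmonic analysis, J. Analyse Math. 38 (1980), 188--254.

\bibitem{BY} C. A. Berenstein and A. Yger, Exponential polynomials and $\mathcal{D}$-modules, Compositio Math. 95 (1995), 131--181.

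\bibitem{CS} M. Cornalba and B. Shiffman, A counterexample to the ``transcendental Bezout problem'', Ann. of Math. 96 (1972), 402--406.

\bibitem{De1} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem{De2} J.-P. Demailly, On the Ohsawa-Takegoshi-Manivel $L^2$ extension theorem, in Complex Analysis and Geometry (Paris, 1997), Progr. Math. 188, Birkh\"auser, 2000, 47--82.

\bibitem{Eh} L. Ehrenpreis, Fourier Analysis in Several Complex Variables, Wiley-Interscience, 1970.

\bibitem{Gr} D. I. Gurevich, Counterexamples to a problem of L. Schwartz, Funct. Anal. Appl. 9 (1975), 116--120.

\bibitem{Ho} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.

\bibitem{KT} J. J. Kelleher and B. A. Taylor, Closed ideals in locally convex algebras of analytic functions, J. Reine Angew. Math. 255 (1972), 190--209.

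\bibitem{Kim} V. E. Kim, Complete systems of partial derivatives of entire functions and frequently hypercyclic operators, arXiv:1310.7133.

\bibitem{Ko} J. J. Kohn, Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions, Acta Math. 142 (1979), 79--122.

\bibitem{Kr} I. F. Krasichkov, Closed ideals in locally convex algebras of entire functions, Math. USSR-Izv. 1 (1967), 35--55; II, ibid. 2 (1968), 979--986.

\bibitem{LG} P. Lelong and L. Gruman, Entire Functions of Several Complex Variables, Springer, 1986.

\bibitem{Mal} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, Ann. Inst. Fourier 6 (1955--56), 271--355.

\bibitem{Mar} A. Martineau, \'Equations diff\'erentielles d'ordre infini, Bull. Soc. Math. France 95 (1967), 109--154.

\bibitem{MH} S.-J. Matsubara-Heo, Residue current approach to Ehrenpreis-Malgrange type theorem for linear differential equations with constant coefficients and commensurate time lags, arXiv:1507.06757.

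\bibitem{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{OT} T. Ohsawa and K. Takegoshi, On the extension of $L^2$ holomorphic functions, Math. Z. 195 (1987), 197--204.

\bibitem{P} V. P. Palamodov, Linear Differential Operators with Constant Coefficients, Springer, 1970.

\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{S} L. Schwartz, Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques, Ann. of Math. 48 (1947), 857--929.

\bibitem{T} B. A. Taylor, On weighted polynomial approximation of entire functions, Pacific J. Math. 36 (1971), 523--539.

\end{thebibliography}

\end{document}
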